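\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mh}{\widehat{\mathcal{M}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mean}{\mathfrak{m}}
\newcommand{\PGL}{\mathrm{PGL}_2}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\red}{red}

\begin{document}

\title[Existence of meromorphic solutions of difference equations]
{On the existence of meromorphic solutions of difference equations with periodic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 39A45, 30D35; Secondary 37F44, 37P30}
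\keywords{Difference equations, existence of meromorphic solutions, periodic solutions, Nevanlinna theory, preperiodic points}

\begin{abstract}
By theorems of Shimomura and Yanagihara, every autonomous rational difference equation of first order has a non-constant meromorphic solution. We show that this extends neither to meromorphic coefficients nor to any higher order, and we solve the existence problem for first order equations with periodic coefficients. If $R(z,w)$ has degree $d\ge2$ in $w$ and meromorphic coefficients of period one, then $w(z+1)=R(z,w(z))$ has a meromorphic solution if and only if it has a periodic one, with an integer period bounded in terms of $d$. In fact the left translates of every solution approach a periodic solution. No growth restriction is placed on the solutions or on the coefficients. It follows that $w(z+1)=w(z)^2+e^{2\pi iz}$ has no meromorphic solution, and we give an autonomous rational equation of each order $n\ge2$ whose only meromorphic solution is zero. The main tool is a Northcott type theorem for rational maps over the field of all meromorphic functions.
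\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\M$ denotes the field of meromorphic functions in $\C$, and $\Mh=\M\cup\{\infty\}$. Let $R\in\M(w)$ have degree $d$ in $w$. For $\varphi\in\Mh$ we write $R(\varphi)$ for the function $R(z,\varphi(z))$, and $R^n$ is the $n$-th iterate of $R$ with $z$ held fixed. We write $T(r,R)$ for the Cartan characteristic of the coefficient vector of $R$, and $\Omega(R)$ for the set of $z$ at which $R(z,\cdot)$ has degree $d$. The complement of $\Omega(R)$ is discrete. We are concerned with the equation
\begin{equation}\label{E:main}
 w(z+1)=R(z,w(z)).
\end{equation}
In order to keep our statements invariant under M\"obius transformations, we allow solutions in $\Mh$; thus $\infty$ is a solution when $R(\infty)=\infty$. Solutions in $\M$ will be called \emph{finite}.

Difference equations are generally regarded as having an abundant supply of meromorphic solutions. If $d=1$, then \eqref{E:main} is solvable for arbitrary coefficients by Praagman's theorem on linear systems \cite{Pra}. If the coefficients are constant, then non-constant meromorphic solutions were constructed by Shimomura \cite{Shi} for polynomial $R$ and by Yanagihara \cite{Yan80} for rational $R$. Yanagihara \cite{Yan85} also treated a class of autonomous equations of higher order. More recently, Halburd, Korhonen, Liu and Meng \cite{HKLM} proved existence for a class of non-autonomous equations whose coefficients obey growth conditions as $\Re z\to-\infty$. It is because of this abundance that the integrability test of Ablowitz, Halburd and Herbst \cite{AHH}, and the classifications based on it (see \cite{HK}, \cite{KZ}), ask for solutions of restricted growth.

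The existence theorems leave two basic questions. Does \eqref{E:main} always have a meromorphic solution, and if not, when does it? Does every autonomous rational equation of higher order have a non-constant meromorphic solution? The non-existence results of the Malmquist type quoted above do not decide these questions, since they assume that the solution has restricted growth or is admissible. We are not aware of an earlier answer to either.
\medskip

Our main result (Theorem \ref{T:periodic}) answers the first question for the whole class of equations with coefficients of period one, whatever their growth. If $d\ge2$, then for every solution $w$ of \eqref{E:main} there is a solution $\varphi$, of integer period $m\le p(d)$, such that
\begin{equation}\label{E:limit}
 w(z-mn)\to\varphi(z)\quad(n\to\infty),\qquad T(r,\varphi)\le 3T(r,R)+O(1).
\end{equation}
So \eqref{E:main} is solvable if and only if it has a periodic solution, and the candidates are the roots of finitely many algebraic equations. This may be compared with Massera's theorem \cite{Mas} for periodic differential equations, where one has to assume that a bounded solution exists. We deduce that
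\[
 w(z+1)=w(z)^2+e^{2\pi iz}
\]
has no finite solution at all. We also deduce that the second question has a negative answer in every order $n\ge2$ (Theorem \ref{T:higher}).
\medskip

The limits in \eqref{E:limit} have orbits of bounded characteristic under $R$. Our second result (Theorem \ref{T:orbit}) states that such an orbit has at most $p(d)$ elements, unless the map and the orbit become constant after a change of coordinate. For function fields of algebraic curves, the preperiodicity of points of canonical height zero is due to Benedetto \cite{Ben} for polynomials and to Baker \cite{Bak} for rational maps; see also DeMarco \cite{DeM} and Gauthier and Vigny \cite{GV}. Uniform bounds in algebraic families have been studied by Doyle and Poonen \cite{DP}, Looper \cite{Loo}, and Ji and Xie \cite{JX}. In all of these a map has only finitely many places of bad reduction. In our setting $R$ may degenerate at infinitely many points, and the pigeonhole arguments of \cite{Ben}, \cite{Bak} are not available. We combine Jensen's formula with a hyperbolic area estimate instead. Cross-ratios of preperiodic points were used by Looper \cite{Loo} together with a generalized $abc$-conjecture, and our use of Schottky's theorem is that of the $\lambda$-lemma \cite{MSS}.
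\medskip

The theorem on orbits is stated in \S\ref{S:orbit} and proved in \S\ref{S:proof}. Equations with periodic coefficients are treated in \S\ref{S:periodic}, and the equations without solutions appear in \S\ref{S:applications}. We indicate in \S\ref{S:conclusion} what is left open.

\section{A Result on Orbits of Bounded Characteristic}\label{S:orbit}

Let $\mean_r(u)$ be the mean of $u$ over $|z|=r$. If $f:\C\to\PP^k$ is holomorphic, and $W$ is a \emph{lift} of $f$, that is, a vector of entire functions without common zeros representing $f$, we put
\[
 T(r,f)=\mean_r(\log\|W\|)-\mean_1(\log\|W\|),\qquad r\ge1,
\]
with the Euclidean norm. This differs from the usual characteristic by a bounded term. For $f\in\Mh$ it equals $\int_1^rA(t,f)\,dt/t$, where $\pi A(t,f)$ is the spherical area covered by $f$ on $|z|<t$.

\begin{theorem}\label{T:orbit}
For each $d\ge2$ there is an integer $p=p(d)\ge d+2$ with the following property. Let $R\in\M(w)$ have degree $d$, and let $\varphi\in\Mh$ satisfy
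\begin{equation}\label{E:bounded}
 \sup_{n\ge0}T\big(r,R^n(\varphi)\big)<\infty\qquad\text{for each } r\ge1.
\end{equation}
Then either $R^i(\varphi)=R^j(\varphi)$ for some $0\le i<j\le p$, or there is $M\in\PGL(\M)$ such that $M^{-1}RM$ has constant coefficients and $M^{-1}(\varphi)$ is constant.
\end{theorem}

\begin{remark}\label{R:area}
Condition \eqref{E:bounded} says that the spherical areas of the $R^n(\varphi)$ are bounded on each disc. It is therefore preserved when $z$ is replaced by $e^z$.
\end{remark}

\begin{example}
Both alternatives occur. For any $u\in\M$, the function $u$ is fixed by the second iterate of $w^2-1-u-u^2$. For any non-zero $u\in\M$, the map $R(w)=w^2/u$ sends $2u$ successively to the distinct functions $2^{2^n}u$, and \eqref{E:bounded} holds.
\end{example}

\section{Proof of Theorem \ref{T:orbit}}\label{S:proof}

\subsection{Preliminary results}

For a non-negative divisor $\nu$ on $\C$ we put
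\[
 N(r,\nu)=\sum_e\nu(e)\log^+\frac{r}{\max\{1,|e|\}} .
\]
A discrete set $E$ is counted with multiplicity one. Terms $O(1)$ are bounded as functions of $r$. Suppose that $G\not\equiv0$ is a vector of entire functions, that $\nu_G$ is the divisor of their common zeros, and that $\|G\|\le C\prod\|W_j\|^{m_j}$, where $W_j$ is a lift of $f_j$. Then Jensen's formula gives
\begin{equation}\label{E:jensen}
 T(r,[G])+N(r,\nu_G)\le\sum m_jT(r,f_j)+O(1).
\end{equation}
We write $x\wedge y$ for the determinant of lifts of $x,y\in\Mh$. If $M$ is the M\"obius transformation sending $(\infty,0,1)$ to $(a,b,c)$, then
\[
 M^{-1}(x)=\frac{(x\wedge b)(c\wedge a)}{(x\wedge a)(c\wedge b)}
\]
is a cross-ratio, and \eqref{E:jensen} yields
\begin{equation}\label{E:cross}
 T(r,M^{-1}(x))\le T(r,x)+T(r,a)+T(r,b)+T(r,c)+O(1).
\end{equation}

The first lemma is one half of the Valiron--Mohon'ko theorem (see \cite{Lai}). We include the proof because the constant must not depend on $\varphi$.

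\begin{lemma}\label{L:VM}
Let $R\in\M(w)$ have degree $d\ge1$. There is a constant $K_R\ge0$ such that, for all $\varphi\in\Mh$ and $r\ge1$,
\[
 d\,T(r,\varphi)\le T(r,R(\varphi))+(2d-1)T(r,R)+K_R .
\]
\end{lemma}

\begin{proof}
Represent $R$ by a pair $F=(P,Q)$ of binary forms of degree $d$ whose coefficients are entire without common zeros, and let $\rho\not\equiv0$ be their resultant. Both $\rho X^{2d-1}$ and $\rho Y^{2d-1}$ are combinations of $P$ and $Q$ whose coefficients are polynomials of degree $2d-1$ in those of $F$. Hence, with $C=C(d)$,
\begin{equation}\label{E:resultant}
 |\rho|\,\|W\|^d\le C\|F\|^{2d-1}\|F(W)\|,\qquad \|F(W)\|\le C\|F\|\,\|W\|^d .
\end{equation}
Let $W$ and $V$ be lifts of $\varphi$ and $R(\varphi)$. Then $F(W)=gV$, where $g$ is entire and divides $\rho$. So $(\mean_r-\mean_1)\log|g|\le(\mean_r-\mean_1)\log|\rho|$. We take logarithms in \eqref{E:resultant}, apply $\mean_r$ to the first inequality and $\mean_1$ to the second, and add.
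\end{proof}

The case $d=1$ shows that \eqref{E:bounded} is preserved under conjugation by $\PGL(\M)$. If $d\ge2$ and \eqref{E:bounded} holds, then repeated use of the lemma along the orbit gives
\begin{equation}\label{E:three}
 T(r,R^n(\varphi))\le3T(r,R)+K_R,\qquad n\ge0 .
\end{equation}

\begin{lemma}\label{L:interp}
Let $R\in\M(w)$ have degree $d$, and let $x_1,\dots,x_{2d+1}\in\Mh$ be distinct. Then
\[
 T(r,R)\le\sum_j\big\{d\,T(r,x_j)+T(r,R(x_j))\big\}+O(1).
\]
\end{lemma}

\begin{proof}
The equations $F(x_j)\wedge R(x_j)=0$ are linear in the $2d+2$ coefficients of a pair $F$ of forms of degree $d$. If $F_0$ represents $R$ and $F$ is a solution, then the form $F\wedge F_0$ of degree $2d$ has $2d+1$ zeros. So it vanishes, and $F$ is a multiple of $F_0$. Thus the coefficients of $R$ are proportional to the signed maximal minors of the system, and \eqref{E:jensen} applies.
\end{proof}

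\subsection{An estimate from hyperbolic geometry}

It is essential below that $C_0$ does not depend on the number of functions.

\begin{lemma}\label{L:hyp}
There is an absolute constant $C_0$ with the following property. Let $E\subset\C$ be closed and discrete, and let $f=[f_1:\dots:f_k]$, where the $f_j\in\M$ are non-zero and $f_j/f_l$ omits $0,1,\infty$ outside $E$ whenever $j\ne l$. Then, for $r\ge1$ and $0<\eta\le1$,
\[
 T(r,f)\le C_0\big\{N((1+\eta)r,E)+\eta^{-1}\log r\big\}+\log k .
\]
\end{lemma}

\begin{proof}
We may take the $f_j$ entire without common zeros, so that none of them vanishes outside $E$. The function $h=\max_j\log|f_j|$ is continuous and subharmonic, and its Riesz measure $\mu$ has no atoms. With $\Delta_t=\{|z|<t\}$, Jensen's formula gives
\[
 T(r,f)\le\int_1^r\mu(\Delta_t)\,\frac{dt}t+\log k .
\]
So it suffices to prove that
\begin{equation}\label{E:mass}
 \mu(\Delta_t)\le C_0(n+\eta^{-1}),\qquad\text{where } s=(1+\eta)t,\quad n=\#(E\cap\Delta_s).
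\end{equation}

Give $X=\Delta_s\setminus E$ its hyperbolic metric of curvature $-1$, with density $\rho_X$ and area $\sigma$. Let $\pi$ be the universal covering of $X$ by the unit disc, $\tilde\mu$ the Riesz measure of $h\circ\pi$, and $B(\zeta,a)$ the hyperbolic disc with centre $\zeta$ and radius $a$. Given $\zeta$, choose $l$ with $h=\log|f_l|$ at $\pi(\zeta)$. Schottky's theorem, applied to each $(f_j/f_l)\circ\pi$, shows that the non-negative subharmonic function $(h-\log|f_l|)\circ\pi$ is bounded by an absolute constant on $B(\zeta,2)$. Hence $\tilde\mu(B(\zeta,1))\le C_1$, with $C_1$ absolute.

Let $\Phi$ be a Borel fundamental domain of the covering group, and let $a_1$ be the area of a hyperbolic disc of radius one. By Fubini's theorem and the invariance of $\tilde\mu$ and $\sigma$,
\[
 a_1\,\mu(\Delta_t)=\int_\Phi\tilde\mu\big(B(\zeta,1)\cap\pi^{-1}(\Delta_t)\big)\,d\sigma(\zeta)\le C_1\,\sigma(U\setminus E).
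\]
Here $U$ is the $1$-neighbourhood of $\Delta_t$ in the hyperbolic metric of $\Delta_s$, and we have used that $X\hookrightarrow\Delta_s$ decreases distances. If $\rho_0$ is the hyperbolic density of $\Delta_s$, then $\int_U\rho_0^2\le3\pi e/\eta$. Therefore \eqref{E:mass} will follow from
\begin{equation}\label{E:GB}
 \int_X(\rho_X^2-\rho_0^2)\le2\pi n .
\end{equation}

Put $u=\log(\rho_X/\rho_0)\ge0$, so that $\Delta u=\rho_X^2-\rho_0^2\ge0$ in $X$. Comparison with an annulus $s_0<|z|<s$ contained in $X$ shows that $u\to0$ as $|z|\to s$. Thus $\mean_\tau(u)$ is non-negative, convex in $\log\tau$ on $(s_0,s)$, and tends to zero. So it is non-increasing there. Comparison with punctured discs shows that $v=u+\sum_{e\in E\cap\Delta_s}\log|z-e|$ is bounded above near each $e$, so $v$ extends subharmonically to $\Delta_s$. For $s_0<\tau<s$ its Riesz mass on $\Delta_\tau$ is $n+\tau\frac{d}{d\tau}\mean_\tau(u)\le n$. This proves \eqref{E:GB}.
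\end{proof}

\subsection{Orbits near a single point}

Fix $e\in\C$. Let $K$ be the field of meromorphic germs at $e$, let $\OO$ be the ring of holomorphic germs, and put $t=z-e$. For $x,y\in\PP^1(K)$ let $\nu_e(x,y)=\ord_e(x\wedge y)\in[0,\infty]$ be their order of contact. It satisfies
\[
 \nu_e(x,y)\ge\min\{\nu_e(x,x'),\nu_e(x',y)\}.
\]
So for each integer $k\ge0$ the relation $\nu_e\ge k$ partitions $\PP^1(K)$ into \emph{balls of level $k$}.

A \emph{vertex} $\xi$ is a coset in $\PGL(K)/\PGL(\OO)$. We fix a representative $M_\xi$ of each, and let $\red_\xi x\in\PP^1(\C)$ be the value of $M_\xi^{-1}(x)$ at $e$. The fibres of $\red_\xi$ are the \emph{directions} at $\xi$, and we identify them with the points of $\PP^1(\C)$. We need three standard facts (compare \cite{BR}).
\begin{itemize}
\item[(a)] If $\xi\ne\xi'$, then $\PP^1(K)$ is the union of one direction at $\xi$ and one direction at $\xi'$. Indeed, by elementary divisors we may assume that the vertices are represented by $w$ and $t^kw$ with $k\ge1$, and take $\{\ord_ex\ge1\}$ and $\{\ord_ex<k\}$.
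\item[(b)] To each ball of level $k$ there belongs a vertex at which two points of the ball lie in the same direction if and only if $\nu_e\ge k+1$. If the ball contains $0$, this is the vertex of $t^kw$.
\item[(c)] Let $R\in K(w)$ have degree $d$. To each $\xi$ we can assign a vertex $\xi'$, a non-constant $\bar R\in\C(w)$ of degree at most $d$, and at most $d-1$ directions at $\xi$, called \emph{holes}, such that $\red_{\xi'}R(x)=\bar R(\red_\xi x)$ outside the holes. To see this, write $RM_\xi=[P:Q]$. The forms in $KP+KQ$ with coefficients in $\OO$ have an $\OO$-basis $P_1,Q_1$ whose values at $e$ are linearly independent forms. We have $[P:Q]=M'[P_1:Q_1]$ with $M'\in\PGL(K)$. Take for $\xi'$ the coset of $M'$, and for the holes the common zeros of those two forms.
\end{itemize}

Let $R\in K(w)$ have degree $d\ge2$, let $x_i=R^i(x_0)$, and put $q=2d+1$. We say that the index $i$ is \emph{$L$-separated} if $x_{i+L},x_{i+2L},\dots,x_{i+qL}$ lie in $q$ distinct directions at some vertex. A set $A$ of indices is \emph{$b$-spread} at $\xi$ if each direction at $\xi$ contains $x_i$ for at most $b$ indices $i\in A$.

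\begin{lemma}\label{L:spread}
Given $d$ and $0<\alpha<1$, there are an integer $L\ge1$ and $\theta\in(0,\alpha)$, depending only on $d$ and $\alpha$, with the following property. If $A\subset\{0,\dots,n-1\}$ has at least $\alpha n$ elements and is $\theta n$-spread at a vertex $\xi$, then all but at most $\alpha^2n$ elements of $A$ are $L$-separated.
\end{lemma}

\begin{proof}
Put $h=\lceil4/\alpha\rceil$ and $L=h!$. We shall take $\theta$ small in terms of $d$ and $\alpha$. Since $\theta n\ge1$, we may assume that $n\ge h$.

Iterating (c), we obtain vertices $\xi_0=\xi,\xi_1,\dots$ and non-constant maps $\bar R_k$ of degree at most $d^k$. Fewer than $d^k$ directions at $\xi$ meet a hole during the first $k$ steps, and outside these $\red_{\xi_k}R^k(x)=\bar R_k(\red_\xi x)$. Let $A'$ consist of those $i\in A$ whose direction meets no hole during the first $(q+1)L$ steps. Then
\begin{equation}\label{E:holes}
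 \#(A\setminus A')\le d^{(q+1)L}\theta n ,
\end{equation}
so $\#A'\ge3\alpha n/4$ for small $\theta$. Moreover $A'+k$ is $d^k\theta n$-spread at $\xi_k$ for $k\le(q+1)L$.

Suppose that $\xi_0,\dots,\xi_h$ are distinct. By (a), any two of the sets $A'+k$, $0\le k\le h$, have at most $2d^h\theta n$ common elements. They all lie in $\{0,\dots,2n-1\}$, so
\[
 2n\ge\tfrac34(h+1)\alpha n-(h+1)^2d^h\theta n\ge3n-(h+1)^2d^h\theta n,
\]
which is false for small $\theta$. Hence two of these vertices coincide, and consequently $\xi_L=\xi_{2L}=\dots=:\zeta$.

Let $G$ be the map obtained from $L$ steps of (c) starting at $\zeta$. It is non-constant and has degree at most $d^L$. For $i\in A'$ put $u_i=\red_\zeta x_{i+L}$. Each value is taken by $u_i$ for at most $d^L\theta n$ indices, and
\[
 \red_\zeta x_{i+jL}=G^{j-1}(u_i),\qquad 1\le j\le q+1 .
\]

Suppose that $G^k$ is the identity for some $1\le k<q$. For $i\in A'$ the direction $u_i$ meets no hole during $kL$ steps, so $R^{kL}$ maps this whole direction into itself. Therefore $u_{i'}=u_i$ whenever $i,i'\in A'$ are congruent modulo $kL$. This gives $\#A'\le qLd^L\theta n$, which is again false for small $\theta$.

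It follows that each equation $G^a(u)=G^b(u)$ with $0\le a<b<q$ has at most $2d^{qL}$ solutions. Hence all but at most $q^2d^{(q+1)L}\theta n$ elements of $A'$ are $L$-separated. Together with \eqref{E:holes}, this proves the lemma.
\end{proof}

For $0\le i<n$ we define the \emph{depth} of $i$ by
\begin{equation}\label{E:depth}
 \delta_i(e)=\max\{\nu_e(x_i,x_j):0\le j<n,\ j\ne i\}.
\end{equation}

\begin{lemma}\label{L:scales}
Given $d$ and $0<\varepsilon<1$, there are positive integers $S,L_1,\dots,L_S$ and $n_0$, depending only on $d$ and $\varepsilon$, such that for every orbit as above and every $n\ge n_0$,
\[
 \#\{(i,s):0\le i<n,\ 1\le s\le S,\ i\text{ is not }L_s\text{-separated}\}
 \le\varepsilon S\Big(3n+\sum_{i<n}\delta_i(e)\Big).
\]
\end{lemma}

\begin{proof}
Put $D=\lceil1/\varepsilon\rceil$, $S=\lceil D/\varepsilon\rceil$ and $\eta_1=1$. Given $\eta_s$, let $\alpha_s=\varepsilon\eta_s/(D+1)$, let $L_s$ and $\theta_s$ be given by Lemma \ref{L:spread} for $\alpha_s$, and put $\eta_{s+1}=\theta_s<\eta_s$. Take $n_0>1/\eta_{S+1}$.

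At most $\varepsilon\sum\delta_i(e)$ indices have depth greater than $D$, and we discard them. For any other $i$ and $1\le s\le S+1$, let $k_i(s)$ be the largest $k$ such that the ball of level $k$ about $x_i$ contains $x_j$ for at least $\eta_sn$ indices $j<n$. Then $0\le k_i(s)\le D$, and $k_i(s)$ is non-decreasing in $s$. So at most $Dn\le\varepsilon Sn$ pairs $(i,s)$ have $k_i(s)\ne k_i(s+1)$. We discard these too.

Now fix $s$. Group the remaining $i$ according to the level $k=k_i(s)$ and the ball of level $k$ containing $x_i$. There are at most $(D+1)/\eta_s$ groups, so those with fewer than $\alpha_sn$ elements contain at most $\varepsilon n$ indices in all. By (b) and $k_i(s+1)=k$, each group is $\theta_sn$-spread at the vertex of its ball. In a group $A$ with $\#A\ge\alpha_sn$, Lemma \ref{L:spread} leaves at most $\alpha_s^2n\le\varepsilon\,\#A$ indices which are not $L_s$-separated. Adding these bounds proves the lemma.
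\end{proof}

\subsection{Proof of Theorem \ref{T:orbit}}

\begin{proof}
Below, $C$ denotes constants which depend only on $d$. We let $\varepsilon>0$ be small in terms of $d$, take $S,L_s,n_0$ from Lemma \ref{L:scales}, and fix
\[
 n=\max\{n_0,\lceil1/\varepsilon\rceil,4\},\qquad m=n+q\max_sL_s,\qquad p=m+m! .
\]
Put $\varphi_i=R^i(\varphi)$, and suppose that $\varphi_0,\dots,\varphi_p$ are distinct. After a conjugation we have $(\varphi_0,\varphi_1,\varphi_2)=(\infty,0,1)$. We must show that $R$ now has constant coefficients.

Suppose that it does not. By Remark \ref{R:area} we may replace $z$ by $e^z$, and so assume that $T(r):=T(r,R)$ satisfies $T(r)/\log r\to\infty$. By \eqref{E:three},
\begin{equation}\label{E:upper}
 T(r,\varphi_i)\le3T(r)+O(1).
\end{equation}
On the other hand, for every $M\in\PGL(\M)$ we have
\begin{equation}\label{E:lower}
 T(r)\le C\,T(r,M^{-1}RM)+O(1).
\end{equation}
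Indeed, \eqref{E:three} applies to $M^{-1}RM$ and $\psi_i=M^{-1}(\varphi_i)$, and $\varphi_i$ is the cross-ratio of $\psi_i,\psi_0,\psi_1,\psi_2$. So $T(r,\varphi_i)\le12T(r,M^{-1}RM)+O(1)$ by \eqref{E:cross}, and Lemma \ref{L:interp} gives \eqref{E:lower}. We shall find conjugates of $R$ which violate \eqref{E:lower}.
\medskip

We first count collisions. Let $E$ be the set of points at which two of $\varphi_0,\dots,\varphi_m$ take the same value. If $e\in E\cap\Omega(R)$, then $\varphi_m(e)$ is a periodic point of $R(e,\cdot)$ of period at most $m$, so $\varphi_m(e)=\varphi_p(e)$. Thus every point of $E$ is a zero of the resultant of $R$ or of $\varphi_m\wedge\varphi_p\not\equiv0$. By \eqref{E:jensen} and \eqref{E:upper},
\begin{equation}\label{E:collisions}
 N(r,E)\le(2d+6)T(r)+O(1).
\end{equation}

We next bound the depths \eqref{E:depth} of the orbit $(\varphi_i)$. Fix $i<n$, choose two further indices $a,b<n$, and put
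\[
 f_j=\frac{\varphi_a\wedge\varphi_j}{\varphi_i\wedge\varphi_j},\qquad 0\le j<n,\quad j\ne i,a .
\]
The quotients $f_j/f_l$ are cross-ratios of four of the $\varphi_j$, so Lemma \ref{L:hyp} applies to $f=[f_j]$. Since $T$ is convex in $\log r$ and $T(1)=0$, the function $V(r)=T(r)/\log r$ is non-decreasing. Borel's lemma \cite[Lemma 2.4]{Hay}, in the variable $\log r$, gives $V(r+r/V(r))\le2V(r)$ outside a set of finite logarithmic measure. We take $\eta=1/V(r)$ in Lemma \ref{L:hyp} and use \eqref{E:collisions}. This gives $T(r,f)\le CT(r)$ for all large $r$ outside that set.

Write $\nu_{jl}(e)=\nu_e(\varphi_j,\varphi_l)$. The $b$-th coordinate of a lift of $f$ has the divisor
\[
 \nu=\nu_{ab}-\nu_{ib}+\max_{j\ne i,a}(\nu_{ij}-\nu_{aj})\ge0,
\]
and $N(r,\nu)\le T(r,f)+O(1)$. If $\delta_i(e)=\nu_{ij}(e)>\nu_{ia}(e)$, then $\nu_{aj}(e)=\nu_{ia}(e)$. So in every case $\delta_i\le\nu_{ia}+\nu_{ib}+\nu$. We conclude from \eqref{E:jensen} and \eqref{E:upper} that
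\begin{equation}\label{E:depthbound}
 N(r,\delta_i)\le CT(r),\qquad 0\le i<n,
\end{equation}
for all large $r$ outside a set of finite logarithmic measure.
\medskip

Let $Z_{i,s}$ be the set of points $e$ at which $i$ is not $L_s$-separated. Clearly $Z_{i,s}\subset E$. We apply Lemma \ref{L:scales} at each point of $E$ and use \eqref{E:collisions} and \eqref{E:depthbound}. This yields
\[
 \sum_{s=1}^S\sum_{i<n}N(r,Z_{i,s})\le C\varepsilon Sn\,T(r).
\]
Hence there is an $s$ such that
\begin{equation}\label{E:few}
 \sum_{i<n}N(r,Z_{i,s})\le C\varepsilon n\,T(r)
\end{equation}
on a set of $r$ of infinite logarithmic measure. We fix this $s$ and write $L=L_s$.

Let $M_i\in\PGL(\M)$ send $(\infty,0,1)$ to $(\varphi_{i+L},\varphi_{i+2L},\varphi_{i+3L})$, and put
\[
 x_{i,j}=M_i^{-1}(\varphi_{i+jL})\quad(1\le j\le q),\qquad
 y_{i,k}=M_i^{-1}(\varphi_{i+k})\quad(0\le k\le q).
\]
All of these have characteristic at most $12T(r)+O(1)$. For $j\le3$ the function $x_{i,j}$ is constant. For $j\ge4$ it omits $0,1,\infty$ outside $Z_{i,s}$, because cross-ratios can be computed in the coordinate of any vertex. Let $t_i(r)=\sum_jT(r,x_{i,j})$. The second main theorem \cite{Hay} and \eqref{E:few} give
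\begin{equation}\label{E:small}
 \sum_{i<n}t_i(r)\le C\varepsilon n\,T(r)
\end{equation}
along a sequence of $r$ tending to infinity. We restrict $r$ to this sequence.
\medskip

The map $R_i=M_{i+1}^{-1}RM_i$ has degree $d$. It sends $x_{i,j}$ to $x_{i+1,j}$ and $y_{i,k}$ to $y_{i+1,k}$. Lemma \ref{L:interp} shows that $T(r,R_i)\le d\,t_i+t_{i+1}+O(1)$, and then Lemma \ref{L:VM} gives
\[
 d\,T(r,y_{i,k})\le T(r,y_{i+1,k})+C(t_i+t_{i+1})+O(1).
\]
We sum over $0\le i\le n-2$ and use $d\ge2$ and \eqref{E:small}, to obtain
\[
 \sum_{i<n}T(r,y_{i,k})\le C(1+\varepsilon n)T(r)+O(1).
\]
Finally, $M_i^{-1}RM_i$ sends $y_{i,k}$ to $y_{i,k+1}$ for $0\le k<q$. So \eqref{E:lower} and Lemma \ref{L:interp} give
\[
 nT(r)\le C\sum_{i<n}T(r,M_i^{-1}RM_i)+O(1)\le C(1+\varepsilon n)T(r)+O(1).
\]
Since $1\le\varepsilon n$, letting $r\to\infty$ yields $1\le2C\varepsilon$. This is a contradiction when $\varepsilon$ is small in terms of $d$.
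\end{proof}

\section{Equations with Periodic Coefficients}\label{S:periodic}

\subsection{Main Results}

Suppose that $R(z+1,w)=R(z,w)$. Every solution of \eqref{E:main} then satisfies $w(z+n)=R^n(w)(z)$. In particular, a solution $\varphi$ of integer period $m$ is a fixed point of $R^m$. Its \emph{multiplier} is the function $\Lambda\in\M$ whose value at $z\in\Omega(R)$ is the multiplier of $R^m(z,\cdot)$ at $\varphi(z)$.

\begin{theorem}\label{T:periodic}
Let $R\in\M(w)$ have degree $d\ge2$ and satisfy $R(z+1,w)=R(z,w)$, and let $w\in\Mh$ be a solution of \eqref{E:main}. Then \eqref{E:main} has a solution $\varphi\in\Mh$ of integer period $m$, $1\le m\le p(d)$, such that
\begin{itemize}
\item[(i)] $w(z-mn)\to\varphi(z)$ as $n\to\infty$, locally uniformly in $\Omega(R)$ with respect to the spherical metric;
\item[(ii)] $T(r,\varphi)\le3T(r,R)+O(1)$;
\item[(iii)] either $w=\varphi$, or the multiplier of $\varphi$ is a constant $\lambda$ with $|\lambda|\ge1$.
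\end{itemize}
\end{theorem}

\begin{corollary}\label{C:criterion}
For such an $R$, equation \eqref{E:main} has a solution if and only if, for some $m\le p(d)$, the algebraic equation $R^m(\varphi)=\varphi$ has a root $\varphi\in\Mh$ with $\varphi(z+1)=R(z,\varphi(z))$. If $R(\infty)\ne\infty$, or if $R$ is a polynomial in $w$, then the same statement holds for finite solutions.
\end{corollary}

This is immediate from the theorem, since $\infty$ has multiplier zero when $R$ is a polynomial. The next example shows that the second case of (iii) occurs for non-autonomous equations.

\begin{example}
Let $P_c(w)=2w+cw^2+w^3$. Its Poincar\'e function $\Phi(c,\zeta)=\lim P_c^n(2^{-n}\zeta)$ is entire in both variables and satisfies $\Phi(c,2\zeta)=P_c(\Phi(c,\zeta))$. If $c(z)$ is entire of period one, then $w(z)=\Phi(c(z),2^z)$ solves $w(z+1)=P_{c(z)}(w(z))$. Here $\varphi=0$ and $\lambda=2$, and $w$ is not periodic.
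\end{example}

\subsection{Proof of Theorem \ref{T:periodic}}

\begin{proof}
Put $w_n(z)=w(z-n)$, so that $R(w_{n+1})=w_n$. The set $\Omega=\Omega(R)$ is invariant under $z\mapsto z+1$.

We first show that $\{w_n\}$ is normal in $\Omega$, by the lifting argument familiar from \cite{Ued}. Let $U$ be a disc whose closure lies in $\Omega$, let $F$ be as in the proof of Lemma \ref{L:VM}, and let $W_0$ be a lift of $w$. By extracting $d$-th roots of zero-free functions, we can choose lifts $W_n$ of $w_n$ on $U$ such that $F(W_{n+1})=W_n$. By \eqref{E:resultant}, the difference $d\log\|W_{n+1}\|-\log\|W_n\|$ is bounded on $U$, uniformly in $n$. Hence $\log\|W_n\|$ is uniformly bounded, and Montel's theorem gives normality.

Let $\mathcal K$ be the set of limit functions of $w_n$ as $n\to\infty$. Lemma \ref{L:VM} gives $\limsup_nT(r,w_n)\le3T(r,R)+K_R$ for each $r$. By Fatou's lemma, each $\varphi\in\mathcal K$ covers a finite spherical area near each point of $\C\setminus\Omega$. So it has no essential singularity there, and
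\begin{equation}\label{E:K}
 \varphi\in\Mh,\qquad T(r,\varphi)\le3T(r,R)+K_R .
\end{equation}
Moreover $\varphi$ solves \eqref{E:main}, and $R(\varphi)=\varphi(z+1)$ belongs to $\mathcal K$ again. Thus \eqref{E:bounded} holds and Theorem \ref{T:orbit} applies.

We claim that $\varphi$ has an integer period at most $p=p(d)$. If not, the functions $\varphi(z+i)=R^i(\varphi)$, $0\le i\le p$, are distinct. Then there is $M\in\PGL(\M)$ such that $R_0=M^{-1}RM$ has constant coefficients and $\varphi(z+i)=M(z)(a_i)$, where the $a_i$ are distinct constants with $a_{i+1}=R_0(a_i)$. But also $\varphi(z+i+1)=M(z+1)(a_i)$. So for a generic $z$, the M\"obius transformation $M(z)^{-1}M(z+1)$ agrees with $R_0$ at the $p\ge d+2$ points $a_0,\dots,a_{p-1}$. This is impossible, as $R_0$ has degree $d\ge2$.

It follows that $\mathcal K$ consists of fixed points of $R^\ell$, where $\ell=p!$. Hence $\mathcal K$ is finite. Since $w_{n-\ell}=R^\ell(w_n)$, the distance between $w_{n-\ell}$ and $w_n$ tends to zero, in any metric defining locally uniform convergence in $\Omega$. A relatively compact sequence with finitely many limit points, whose consecutive terms approach each other, is convergent. So $w_{\ell n}\to\varphi\in\mathcal K$. Let $m\le p$ be an integer period of $\varphi$. Applying $R^{mk}$ for $0\le k<\ell/m$, we obtain (i), while (ii) is \eqref{E:K}.

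Finally, suppose that $|\Lambda(z)|<1$ at some $z\in\Omega$, and so on an open set. For such $z$, the map $R^m(z,\cdot)$ does not increase the distance to $\varphi(z)$ in a neighbourhood of $\varphi(z)$. Hence the distance from $w_{mn}(z)$ to $\varphi(z)$ is eventually non-decreasing in $n$. As it tends to zero, it vanishes for large $n$, and so $w(z)=\varphi(z)$. Thus $w=\varphi$. In the remaining case $|\Lambda|\ge1$ in $\Omega$, and $\Lambda$ is constant by Liouville's theorem.
\end{proof}

\section{Applications to Difference Equations}\label{S:applications}

We begin with a result of Malmquist type in which nothing is assumed about the growth of the solution.

\begin{theorem}\label{T:unicritical}
Let $d\ge2$, and let $c\in\M$ be non-constant with period one. Then every finite solution of
\[
 w(z+1)=w(z)^d+c(z)
\]
has an integer period at most $p(d)$, and satisfies $T(r,w)\le3T(r,c)+O(1)$.
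\end{theorem}

\begin{proof}
Let $\varphi$ be given by Theorem \ref{T:periodic}. It is finite by (iii). When a number $c$ is large, every finite periodic point $x$ of $w^d+c$ satisfies $|x|\le2|c|^{1/d}$, as we see by considering the largest point of its cycle. Since this also holds for $x^d+c$, we get $|x|^d\ge|c|/2$. The function $c(z)$ is unbounded, so the multiplier of $\varphi$ is unbounded. Hence $w=\varphi$ by (iii).
\end{proof}

\begin{theorem}\label{T:quadratic}
No function meromorphic in $\C$ satisfies
\[
 w(z+1)=w(z)^2+e^{2\pi iz}.
\]
\end{theorem}

\begin{proof}
Put $c=e^{2\pi iz}$. By Theorem \ref{T:unicritical}, a solution $w$ has an integer period $m$. So each $\varphi_j=w(z+j)$ is a meromorphic function of $s=e^{2\pi iz/m}\in\C\setminus\{0\}$. It is a root of the monic polynomial $R^m(w)-w$, whose coefficients are polynomials in $s$. Hence $\varphi_j$ is itself a polynomial in $s$.

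If $\varphi_1=\varphi_0$, then $(\varphi_0-\frac12)^2=\frac14-c$, which is impossible since $\frac14-c$ has simple zeros. Otherwise we multiply the identities
\[
 \varphi_{j+2}-\varphi_{j+1}=(\varphi_{j+1}+\varphi_j)(\varphi_{j+1}-\varphi_j)
\]
over a period, and find that $\prod_{j<m}(\varphi_j+\varphi_{j+1})=1$. So each $\kappa_j=\varphi_j+\varphi_{j+1}$ is constant. Now $(\varphi_j+\frac12)^2=\kappa_j+\frac14-c$, and the right side has simple zeros unless $\kappa_j=-\frac14$. This gives $(-\frac14)^m=1$, a contradiction.
\end{proof}

We now show that the theorem of Shimomura and Yanagihara is special to first order equations.

\begin{theorem}\label{T:higher}
Let $n\ge2$. The only function meromorphic in $\C$ which satisfies the autonomous equation
\begin{equation}\label{E:higher}
 w(z+n)=-\,w(z+1)\,\frac{w(z+n-1)^{13}+1}{w(z)^{13}+1}
\end{equation}
is $w\equiv0$.
\end{theorem}

\begin{proof}
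Put $k=n-1$ and $P(w)=w^{13}+1$, and suppose that $w\not\equiv0$ is a solution. Then $c(z)=w(z+1)/P(w(z))$ is not identically zero, and \eqref{E:higher} states that $c(z+k)=-c(z)$. So $c$ is non-constant and has period $2k$.

Iterating $w(z+1)=c(z)P(w(z))$, we express $w(z+2k)$ as a polynomial in $w(z)$ of degree $13^{2k}$, with coefficients of period $2k$. Theorem \ref{T:periodic}, after a change of scale, gives a multiple $\ell$ of $2k$ such that $w(z-\ell j)$ converges, off a discrete set, to a function $\varphi$ of period $\ell$. This function is finite by (iii), and it satisfies $\varphi(z+1)=c(z)P(\varphi(z))$. It is not constant, since $c$ is not constant and $P(0)\ne0$.

Put $\varphi_j=\varphi(z+j)$ and $\Theta(r)=\sum_{j<\ell}T(r,\varphi_j)$, so that $\log r=o(\Theta(r))$. Eliminating $c$, we obtain
\[
 \varphi_j^{13}+1=u_j(\varphi_{j+k}^{13}+1),\qquad u_j=-\varphi_{j+1}/\varphi_{j+k+1},
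\]
and $\sum_{j<\ell}T(r,u_j)\le2\Theta(r)+O(1)$. If $u_j\equiv1$, then $\varphi(z+k)=-\varphi(z)$ and $\varphi^{13}=(-\varphi)^{13}$, which is absurd. So we may put
\[
 A_j=\frac{\varphi_j^{13}}{u_j-1},\qquad\text{and then}\qquad A_j-1=\frac{u_j\,\varphi_{j+k}^{13}}{u_j-1}.
\]
The function $A_j$ can take the values $0,1,\infty$ only where $u_j\in\{0,1,\infty\}$, or $\varphi_j\in\{0,\infty\}$, or $\varphi_{j+k}=0$. Hence the second main theorem gives
\[
 \sum_{j<\ell}T(r,A_j)\le(6+2+1+o(1))\,\Theta(r)
\]
outside a set of finite measure. But $\varphi_j^{13}=A_j(u_j-1)$, so $13\,\Theta(r)\le(11+o(1))\,\Theta(r)$ for these $r$. This is a contradiction.
\end{proof}

\section{Concluding Remarks}\label{S:conclusion}

Our results may be understood as follows. A meromorphic solution of \eqref{E:main} with periodic coefficients is an infinite backward orbit of a single rational map over $\M$. For constant coefficients such orbits are plentiful, since they can be taken to emerge from a repelling or parabolic fixed point. For variable coefficients they must still emerge from a cycle, by Theorem \ref{T:periodic}, but the cycles are algebroid functions and need not be single-valued. In \eqref{E:higher} the equation itself produces a non-constant periodic coefficient, and so inherits this obstruction.

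Several questions are left open. We have no criterion when the coefficients are not periodic, for instance for $w(z+1)=w(z)^2+\cos z$. We have not determined which periodic solutions with a constant multiplier of modulus one are limits of non-periodic solutions. Finally, the bound $p(d)$ can be computed from the proof but is extremely large, and we have not tried to make the exponent $13$ in \eqref{E:higher} as small as possible.

\begin{thebibliography}{99}

\bibitem{AHH} M. J. Ablowitz, R. Halburd and B. Herbst, \emph{On the extension of the Painlev\'e property to difference equations}, Nonlinearity \textbf{13} (2000), 889--905.

\bibitem{Bak} M. Baker, \emph{A finiteness theorem for canonical heights attached to rational maps over function fields}, J. Reine Angew. Math. \textbf{626} (2009), 205--233.

\bibitem{BR} M. Baker and R. Rumely, \emph{Potential theory and dynamics on the Berkovich projective line}, Amer. Math. Soc., Providence, 2010.

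\bibitem{Ben} R. L. Benedetto, \emph{Heights and preperiodic points of polynomials over function fields}, Int. Math. Res. Not. (2005), no. 62, 3855--3866.

\bibitem{DeM} L. DeMarco, \emph{Bifurcations, intersections, and heights}, Algebra Number Theory \textbf{10} (2016), 1031--1056.

\bibitem{DP} J. R. Doyle and B. Poonen, \emph{Gonality of dynatomic curves and strong uniform boundedness of preperiodic points}, Compos. Math. \textbf{156} (2020), 733--743.

\bibitem{GV} T. Gauthier and G. Vigny, \emph{The geometric dynamical Northcott and Bogomolov properties}, arXiv:1912.07907.

\bibitem{HK} R. G. Halburd and R. J. Korhonen, \emph{Finite-order meromorphic solutions and the discrete Painlev\'e equations}, Proc. London Math. Soc. \textbf{94} (2007), 443--474.

\bibitem{HKLM} R. Halburd, R. Korhonen, Y. Liu and T. Meng, \emph{On the extension of analytic solutions of first-order difference equations}, arXiv:2502.03955.

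\bibitem{Hay} W. K. Hayman, \emph{Meromorphic functions}, Clarendon Press, Oxford, 1964.

\bibitem{JX} Z. Ji and J. Xie, \emph{Genus and gonality of small curves, dynamical uniform boundedness, and bifurcation}, arXiv:2607.12561.

\bibitem{KZ} R. Korhonen and Y. Zhang, \emph{Existence of meromorphic solutions of first order difference equations}, Constr. Approx. \textbf{51} (2020), 465--504.

\bibitem{Lai} I. Laine, \emph{Nevanlinna theory and complex differential equations}, de Gruyter, Berlin, 1993.

\bibitem{Loo} N. R. Looper, \emph{Dynamical uniform boundedness and the $abc$-conjecture}, Invent. Math. \textbf{225} (2021), 1--44.

\bibitem{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 193--217.

\bibitem{Mas} J. L. Massera, \emph{The existence of periodic solutions of systems of differential equations}, Duke Math. J. \textbf{17} (1950), 457--475.

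\bibitem{Pra} C. Praagman, \emph{Fundamental solutions for meromorphic linear difference equations in the complex plane, and related problems}, J. Reine Angew. Math. \textbf{369} (1986), 101--109.

\bibitem{Shi} S. Shimomura, \emph{Entire solutions of a polynomial difference equation}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 253--266.

\bibitem{Ued} T. Ueda, \emph{Fatou sets in complex dynamics on projective spaces}, J. Math. Soc. Japan \textbf{46} (1994), 545--555.

\bibitem{Yan80} N. Yanagihara, \emph{Meromorphic solutions of some difference equations}, Funkcial. Ekvac. \textbf{23} (1980), 309--326.

\bibitem{Yan85} N. Yanagihara, \emph{Meromorphic solutions of some difference equations of the $n$th order}, Arch. Rational Mech. Anal. \textbf{91} (1985), 169--192.

\end{thebibliography}

\end{document}
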